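\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm-main}}
\newtheorem*{corA}{Corollary \ref{cor-main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
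\newcommand{\cV}{\mathcal{V}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\tV}{\tilde{\mathcal{V}}}
\newcommand{\tM}{\tilde M}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lag}{\mathsf{L}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\mathbin{\lrcorner}}

\begin{document}

\title[Symmetry reduction of quasi-contact cone structures]
{Symmetry reduction of parabolic quasi-contact\\ cone structures: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makhmali and Sagerschnig showed that parabolic quasi-contact cone structures with a transverse infinitesimal symmetry correspond locally to parabolic conformally quasi-symplectic structures, and that the ODE geometries among the latter are the variational ones. We give a shorter proof, which treats causal structures, $(3,6)$ distributions and $(2,3,5)$ distributions together. The essential point is that the closed 2-form on the leaf space spans the canonical line bundle. We deduce this from the invariance of the form along its characteristic curves and one fact about $\mathfrak{sl}(2,\R)$-modules. No Cartan connection has to be constructed and no structure equations are computed.
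\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this article is to give a short and self-contained proof of the main theorem of Makhmali and Sagerschnig \cite{MS}. It describes a parabolic quasi-contact cone structure with an infinitesimal symmetry by a geometry on the space of orbits, called a \emph{parabolic conformally quasi-symplectic} (PCQ) structure. The cone structures in question come from $(2,3,5)$ distributions, from $(3,6)$ distributions, and from causal structures \cite{Mak}, which include conformal structures of indefinite signature.

The model for such a statement is the parabolic contactification of \v Cap and Sala\v c \cite{CSa}. Its link with the calculus of variations rests on the description of variational ODEs by closed 2-forms, for which see Anderson and Thompson \cite{AT}, Krupkov\'a \cite{Kru}, Fels \cite{Fels} and Khavkine \cite{Kha}. For scalar equations of even order at least six, Doubrov and Zelenko \cite{DZ} had related variational ODEs to rank 2 distributions with a symmetry. They also observed that the conformal class of the symplectic form on the solution space can be recovered from the linearizations of the equation along its solutions. Our argument is in the spirit of that observation.

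\subsection{Main ingredients}

Let $\xi$ be a transverse symmetry of a cone structure on $\tC$, and let $\alpha$ be the quasi-contact form with $\alpha(\xi)=1$. Then $\exd\alpha$ descends to a closed 2-form $\rho$ on the leaf space $\cC$, and $\tC$ can be rebuilt from a primitive of $\rho$. This step is the usual contactification, and we carry it out as in \cite{MS}.

The difficulty is to identify $\rho$. The geometry on $\cC$ is a filtered $G$-structure, so it visibly determines only the leading term of $\rho$ with respect to the filtration. The theorem asserts that $\rho$ spans a \emph{canonical} line bundle $\ell\subset\Lambda^2T^*\cC$. In \cite{MS} this bundle is obtained by constructing a normal Cartan connection (Theorem 3.9 and Proposition 3.12 there). That $\rho$ lies in $\ell$ is the subject of \cite[Proposition 3.17]{MS}, which is proved one type at a time: by a lemma of Fels for fourth order ODEs, and from the structure equations of the other two geometries in \cite[Lemmas 5.10 and 5.18]{MS}.

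We replace all of this by one argument. The form $\rho$ is invariant along its characteristic curves. In this differential equation, the first term of $\rho$ after the leading one is acted on by the lowering operator $e$ of an $\mathfrak{sl}(2,\R)$. The other terms of the same weight are killed by the raising operator $f$. Since $fe$ is injective in positive weight, the term vanishes. It follows that $\rho$ is unique up to a constant, so that $\ell$ can be defined without a Cartan connection. It follows in the same way that $\rho$ spans the line bundle of every regular normal Cartan connection, so that this $\ell$ is the one in \cite{MS}. For the comparison we use a single consequence of normality, namely that a certain component of the curvature commutes with $f$. This fact is familiar from the theory of Wilczy\'nski invariants \cite{Se,Dou,CDT}, and we include its proof.

Two more steps are needed to pass to ODEs and distributions. First, the Lagrangian is read off from a suitable primitive of $\rho$. This is the classical Poincar\'e--Cartan mechanism behind \cite{AT,Kru}. We arrange it so that even and odd orders are covered by the same computation, without the variational bicomplex. Second, the distribution or causal structure is recovered from the symbol algebra, without Kostant's theorem or the theory of correspondence spaces. The map used for this appears for causal structures in \cite[\S5.3.3]{MS}. Direct constructions for $(2,3,5)$ and $(3,6)$ distributions are given by Zelenko \cite{Zel} and by Ishikawa and Machida \cite{IM}. We claim no novelty for the ideas in these two steps.

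\subsection{Outline of the article and main results}

In \S\ref{sec-cone} we write the symbol algebras in a common form, record the fact about $\mathfrak{sl}(2,\R)$, and recover the geometry underlying a cone structure. In \S\ref{sec-pacq} we identify the canonical line bundle (Propositions \ref{prop-unique} and \ref{prop-normal}) and treat variationality (Theorem \ref{thm-var}). In \S\ref{sec-red} we obtain the following two statements. They contain Theorem 4.5 and Corollary 4.6 of \cite{MS}.

\begin{thmA}
The local leaf space $\cC$ of a transverse infinitesimal symmetry of a parabolic quasi-contact cone structure on $\tC$ carries a canonical PCQ structure. Its filtration is the projection of that of $T\tC$, and its canonical conformally quasi-symplectic structure $\ell$ is induced by the quasi-contact structure. Every PCQ structure arises locally in this way. The realization is unique up to local isomorphism and a constant rescaling of the symmetry.
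\end{thmA}

\begin{corA}
An ODE geometry obtained by such a reduction is variational. Conversely, every variational scalar fourth order ODE, variational pair of third order ODEs and variational orthopath geometry is locally the reduction of the cone structure of a $(2,3,5)$ distribution, a $(3,6)$ distribution and a causal structure, respectively.
\end{corA}

The proofs use the standard list of contact gradings, the representation theory of $\mathfrak{sl}(2,\R)$, the Frobenius theorem and the Poincar\'e lemma. From \cite{MS} we take definitions, but no results. The curvature analysis and the application to chains in \cite[\S\S5--6]{MS} are not treated here.

\subsection{Conventions}

All objects are smooth, and neighborhoods are shrunk without comment. For distributions $\cD_1,\cD_2$ we let $[\cD_1,\cD_2]$ be spanned by $\cD_1$, $\cD_2$ and the brackets of sections of $\cD_1$ with sections of $\cD_2$. The weak derived flag of a distribution $T^{-1}$ is $T^{-i-1}=[T^{-1},T^{-i}]$. The Lie bracket makes $\gr(T_x)=\bigoplus_i T_x^{-i}/T_x^{-i+1}$ a graded Lie algebra. A \emph{graded frame} of type $\mathfrak m$ is an isomorphism of graded Lie algebras $\mathfrak m\to\gr(T_x)$. A bracket generating distribution \emph{has symbol} $\mathfrak m$ if it admits smooth local fields of such frames. Repeated indices $a,b,c$ are summed.

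\section{Parabolic quasi-contact cone structures and their symbols}\label{sec-cone}

This section collects the algebra that we need and describes the geometries underlying the cone structures.

\subsection{The symbol algebras}

Let $\g$ be one of the Lie algebras in the table below, with its contact grading $\g=\p_{-2}\oplus\dots\oplus\p_2$ (see \cite[\S3.2]{CS}). Put $\fa=\p_{-1}$ and $\p_{-2}=\R z$. Then $[v,w]=\omega(v,w)z$ defines a symplectic form $\omega$ on $\fa$. The algebra $\p_0$ has an ideal $\mathfrak{sl}(2,\R)$, which preserves $\omega$. As a module over this ideal $\fa\cong\mathrm{Sym}^{r-1}\R^2\otimes\R^m$, with trivial action on $\R^m$.
\[
\begin{array}{l|c|l|l}
\g&(r,m)&\text{cone structure}&\text{ODEs}\\ \hline
\mathfrak{so}(p+2,q+2),\ p+q\geq2&(2,p+q)&\text{causal structure}&\text{second order system}\\
\mathfrak{so}(3,4)&(3,2)&(3,6)\text{ distribution}&\text{third order pair}\\
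\g_2^*\ \text{(split form)}&(4,1)&(2,3,5)\text{ distribution}&\text{fourth order scalar}
\end{array}
\]
Let $e$ and $f$ be the lowering and raising elements of the ideal. We write $ev=[e,v]$ and $fv=[f,v]$ for $v\in\fa$. The weight spaces of $\fa$ are $\fa_1,\dots,\fa_r$, where $\fa_i=e^{i-1}\fa_1$ has weight $r+1-2i$. The \emph{quasi-contact grading} $\g=\bigoplus\q_i$ is obtained from the contact grading by also crossing the simple root of the ideal. Its negative part $\q_-$ is therefore
\[
\q_{-1}=\R e\oplus\fa_1,\qquad \q_{-i}=\fa_i\quad(2\leq i\leq r),\qquad \q_{-r-1}=\R z .
\]
For $v,w\in\fa_1$ put $h(v,w)=\omega(v,e^{r-1}w)$. Invariance of $\omega$ gives
\begin{equation}\label{eq-omega}
\omega(e^iv,e^jw)=\begin{cases}(-1)^i\,h(v,w)&\text{if }i+j=r-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Hence $h$ is non-degenerate and $h(w,v)=(-1)^rh(v,w)$. For $r=2$ it is, up to a factor, the standard form on $\R^m=\R^{p,q}$.

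Let $Q_0$ be the group of graded automorphisms of $\q_-$. It preserves $\R e$, which is the centralizer of $\fa_r$ in $\q_{-1}$. It also preserves $\fa_1$, which is the only abelian hyperplane of $\q_{-1}$ if $m\geq2$, and is the centralizer of $\fa_2$ in $\q_{-1}$ if $r\geq3$. By \eqref{eq-omega}, restriction to $\q_{-1}$ identifies $Q_0$ with the group of pairs $(c,A)\in\R^*\times\mathrm{GL}(\fa_1)$ such that $A$ preserves $h$ up to a factor.

For $A\in\End(\fa)$ and $\sigma\in\Lambda^2\fa^*$ write
\[
(A\cdot\sigma)(v,w)=\sigma(Av,w)+\sigma(v,Aw).
\]
This is minus the natural action. Let $W_j\subset\Lambda^2\fa^*$ consist of the forms that vanish on $\fa_s\times\fa_t$ unless $s+t=r+1+j$. Then $\omega\in W_0$, $f\cdot\omega=0$ and $e\cdot W_j\subset W_{j-1}$.

\begin{lemma}\label{lem-sl2}
If $\sigma\in W_j$ with $j\geq1$ and $f\cdot(e\cdot\sigma)=0$, then $\sigma=0$.
\end{lemma}
\begin{proof}
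The space $W_j$ is the weight space of weight $2j$ in $\Lambda^2\fa^*$. In an irreducible summand of highest weight $2n\geq2j$, the operator $fe$ acts on this weight space by $(n+j)(n-j+1)\neq0$.
\end{proof}

\subsection{Definition and underlying geometries}

\begin{definition}
A parabolic quasi-contact cone structure on $\tC$ is a distribution $T^{-1}\tC$ with symbol $\q_-$. Its quasi-contact structure is the hyperplane field $T^{-r}\tC$. An infinitesimal symmetry is a vector field whose flow preserves $T^{-1}\tC$. It is transverse if it is nowhere tangent to $T^{-r}\tC$.
\end{definition}

The $Q_0$-invariant splitting $\q_{-1}=\R e\oplus\fa_1$ gives a splitting $T^{-1}\tC=\tE\oplus\tV$.

A submanifold of $\PP T\tM$ on which the projection $\nu$ to $\tM$ is a submersion has a \emph{tautological distribution}, whose fiber at a line $l$ is $\nu_*^{-1}(l)$. The cone structure of a $(2,3,5)$ or $(3,6)$ distribution $\cD$ is the tautological distribution of $\PP\cD$. A \emph{causal structure} is such a submanifold whose fibers are connected hypersurfaces with non-degenerate second fundamental form. Its cone structure is again the tautological distribution.

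\begin{proposition}\label{prop-realize}
A parabolic quasi-contact cone structure with integrable $\tV$ is locally the cone structure of a causal structure if $r=2$, of a $(3,6)$ distribution if $r=3$, and of a $(2,3,5)$ distribution if $r=4$.
\end{proposition}
\begin{proof}
Let $\nu\colon\tC\to\tM$ be a local leaf space of $\tV$, so that $\dim\tM=(r-1)m+2$. Let $E$ span $\tE$, and define $\iota\colon\tC\to\PP T\tM$ by $\iota(x)=\R\,\nu_*E_x$. For a vector field $Z$, the restriction of $\nu_*Z$ to a fiber of $\nu$ takes values in a fixed vector space, and its derivative along $X\in\Gamma(\tV)$ is $\nu_*[X,Z]$. The map $X\mapsto[X,E]$ mod $T^{-1}$ is injective on $\tV$, so $\iota$ is an immersion. Moreover $T^{-1}_x=\nu_*^{-1}(\iota(x))$. Thus $\iota$ locally identifies $T^{-1}$ with the tautological distribution of its image, whose fibers have dimension $m$.

If $r=2$, these fibers are hypersurfaces with affine tangent spaces $\nu_*T^{-2}$. Their second fundamental form is $\nu_*[X,[Y,E]]$ mod $\nu_*T^{-2}$. In a graded frame this is $[v,[w,e]]=-h(v,w)z$, which is non-degenerate and has the signature of $\pm h$.

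If $r\geq3$, then $[\fa_1,\fa_2]=0$, so $[\tV,T^{-2}]=T^{-2}$. Hence $T^{-2}=\nu_*^{-1}\cD$ for a distribution $\cD$ of rank $m+1$, and $\iota$ is a local diffeomorphism into $\PP\cD$. The derived flag of $\cD$ pulls back to that of $T^{-2}$. For $r=3$ we have $e\fa_2=\fa_3$ and $[\fa_2,\fa_2]=\R z$, so $[T^{-2},T^{-2}]=T\tC$ and $\cD$ has growth $(3,6)$. For $r=4$ we have $[\fa_2,\fa_2]=0$ and $[\fa_2,\fa_3]=\R z$. So $[T^{-2},T^{-2}]=T^{-3}$ and $[T^{-2},T^{-3}]=T\tC$, and $\cD$ has growth $(2,3,5)$.
\end{proof}

\section{PACQ structures and closed 2-forms}\label{sec-pacq}

We turn to the structures on the leaf space. We show that they admit at most one closed compatible 2-form up to a constant, and that this form spans the line bundle used in \cite{MS}. For ODEs we then show that such a form exists exactly when the equations are variational.

\subsection{Compatible 2-forms and PCQ structures}

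Put $\fk_-=\q_-/\R z=\R e\oplus\fa$. In this algebra $\fa$ is abelian, and $Q_0$ acts on it faithfully.

\begin{definition}
A parabolic almost conformally quasi-symplectic (PACQ) structure on $\cC$ is a distribution $T^{-1}\cC$ with symbol $\fk_-$, together with a reduction of its bundle of graded frames to $Q_0$. Frames in the reduction are called adapted.
\end{definition}

By the description of $Q_0$, the reduction amounts to a splitting $T^{-1}\cC=\cE\oplus\cV$ modeled on $\R e\oplus\fa_1$ and a line bundle $[\bh]\subset\cV^*\otimes\cV^*$ modeled on $\R h$. For $r=3,4$ this line bundle is $\Lambda^2\cV^*$ or $\cV^*\otimes\cV^*$, so it carries no information. For $r=2$ it is a conformal metric on $\cV$, and the structure is called an \emph{orthopath geometry}.

Let $\sigma$ be a 2-form on $\cC$ with $\cE\im\sigma=0$. We say that $\sigma$ has \emph{order} $\geq j$ if
\[
\sigma(T^{-s}\cC,T^{-t}\cC)=0\qquad\text{whenever }s+t<r+1+j .
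\]
In an adapted frame, the values of $\sigma$ for $s+t=r+1+j$ then define an element $\sigma_j\in W_j$, its \emph{leading term}. The leading term vanishes if and only if $\sigma$ has order $\geq j+1$.

\begin{definition}\label{def-pcq}
A 2-form $\rho$ is compatible with a PACQ structure if $\cE\im\rho=0$, $\rho$ has order $\geq0$, and $\rho_0$ is a nowhere vanishing multiple of $\omega$. The structure is PCQ if closed compatible 2-forms exist near every point.
\end{definition}

A compatible form has kernel $\cE$, so it has the maximal rank $rm\geq4$. If it is closed, Cartan's formula gives
\begin{equation}\label{eq-inv}
\Lie_E\rho=0\qquad\text{for all }E\in\Gamma(\cE).
\end{equation}

\begin{proposition}\label{prop-unique}
Two closed compatible 2-forms differ by a locally constant factor.
\end{proposition}
\begin{proof}
Fix a local field of adapted frames and let $E\in\Gamma(\cE)$ correspond to $e$. If $\sigma$ has order $\geq j$, then the formula
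\[
(\Lie_E\sigma)(X,Y)=E\big(\sigma(X,Y)\big)-\sigma([E,X],Y)-\sigma(X,[E,Y])
\]
shows that $\Lie_E\sigma$ has order $\geq j-1$, with leading term $-e\cdot\sigma_j$.

Let $\rho,\rho'$ be the two forms, and choose the function $\lambda$ so that $\sigma=\rho'-\lambda\rho$ has order $\geq1$. By \eqref{eq-inv} we have $\Lie_E\sigma=-E(\lambda)\rho$. Hence $e\cdot\sigma_1=E(\lambda)\rho_0$, which is killed by $f$. Lemma \ref{lem-sl2} gives $\sigma_1=0$, so $E(\lambda)=0$ and $\Lie_E\sigma=0$. The same lemma now gives $\sigma_2=0$, $\sigma_3=0,\dots$ in turn. Thus $\rho'=\lambda\rho$. Finally $\exd\lambda\wedge\rho=0$, and $\rho$ has rank at least four, so $\exd\lambda=0$.
\end{proof}

The local closed compatible forms of a PCQ structure therefore span a line bundle $\ell\subset\Lambda^2T^*\cC$. We call it the \emph{canonical conformally quasi-symplectic structure}.

\subsection{Relation to normal Cartan connections}

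We check that these notions agree with those of \cite[\S\S3.2--3.3]{MS}, which we first recall. Let $\fk=\p_0\ltimes\fa$ with $\fa$ abelian. It inherits a grading from $\g=\bigoplus\q_i$, and we denote the associated filtration by $\fk^i$. Then
\begin{equation}\label{eq-k}
\fk=\fa_r\oplus\dots\oplus\fa_1\oplus\R e\oplus\fl,\qquad \fl=\q_0\oplus\R f,\qquad \p_0=\R e\oplus\fl .
\end{equation}
Let $L$ be a group with Lie algebra $\fl$ whose action on $\fk$ preserves the filtration, $\fa$, $\p_0$ and $\R\omega$. Let $\vartheta$ be a Cartan involution of $\g$ with $\vartheta(\q_i)=\q_{-i}$. It also reverses the contact grading, whose grading element is a multiple of $[z,\vartheta z]$. The inner product $\langle X,Y\rangle=-\mathrm{Kil}(X,\vartheta Y)$, where $\mathrm{Kil}$ is the Killing form, restricts to $\fk\cong\p_{-1}\oplus\p_0$. The decomposition of $\fk$ in \eqref{eq-k} is orthogonal. The adjoint of $e\in\End(\fa)$ is $-\vartheta e$, a non-zero multiple of $f$.

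Let $(\tau\colon\cG\to\cC,\psi)$ be a Cartan geometry of type $(\fk,L)$, and put $\hat X=\psi^{-1}(X)$ for $X\in\fk$. The curvature function is
\begin{equation}\label{eq-kappa}
\kappa(X,Y)=[X,Y]-\psi([\hat X,\hat Y]),
\end{equation}
and it vanishes if one argument lies in $\fl$. The geometry is \emph{regular} if $\kappa(\fk^i,\fk^j)\subset\fk^{i+j+1}$. It is \emph{normal} if $\langle\kappa,\partial\phi\rangle=0$ for all $\phi\in\End(\fk)$, where
\[
\partial\phi(X,Y)=[X,\phi Y]-[Y,\phi X]-\phi[X,Y].
\]
It \emph{induces} a given PACQ structure if the isomorphisms $X\mapsto\tau_*\hat X_u$ from $\fk_-$ to $T_{\tau(u)}\cC$ respect the filtrations and give adapted frames. Let $\psi_\fa$ be the $\fa$-component of $\psi$. The form $\omega(\psi_\fa,\psi_\fa)$ is horizontal and $L$-invariant up to scale, so it defines a line bundle $\ell_\psi\subset\Lambda^2T^*\cC$. In \cite{MS} the canonical line bundle is $\ell_\psi$ for the regular normal $\psi$, and a structure is called PCQ if $\ell_\psi$ has nowhere vanishing closed local sections.

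\begin{proposition}\label{prop-normal}
Let $\psi$ be any regular normal Cartan connection inducing a given PACQ structure. A closed 2-form is compatible if and only if it is a nowhere vanishing section of $\ell_\psi$. Hence the two notions of PCQ structure coincide, and for such structures $\ell=\ell_\psi$.
\end{proposition}
\begin{proof}
Nowhere vanishing sections of $\ell_\psi$ are compatible because $\omega\in W_0$.

For the converse, define $K\colon\cG\to\End(\fa)$ by letting $Kv$ be the $\fa$-component of $\kappa(e,v)$. By regularity $K=\sum_{j\geq0}K_j$ with $K_j\fa_s\subset\fa_{s-j}$, so $K_j\cdot W_i\subset W_{i+j}$. Take $\phi\in\End(\fa)$ and extend it by zero on $\p_0$. Then $\partial\phi$ vanishes on $\fa\times\fa$, and $\partial\phi(e,v)=[e,\phi]v$. Since $\kappa$ vanishes on $\fl$, normality gives $\langle K,[e,\phi]\rangle=0$ for every $\phi$. Taking adjoints, we get $[f,K]=0$, and so $[f,K_j]=0$ for each $j$. In particular
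\begin{equation}\label{eq-fK}
f\cdot(K_j\cdot\omega)=K_j\cdot(f\cdot\omega)=0 .
\end{equation}

Now let $\rho$ be closed and compatible. The form $\tau^*\rho$ is annihilated by $\hat X$ for $X\in\p_0$. It is therefore determined by the function $R\colon\cG\to\Lambda^2\fa^*$ given by $R(v,w)=\tau^*\rho(\hat v,\hat w)$. Compatibility says that
\[
R=R_0+R_1+R_2+\cdots,\qquad R_j\in W_j,\quad R_0=\lambda\omega,\quad\lambda\neq0 .
\]
Cartan's formula gives $\Lie_{\hat e}\tau^*\rho=0$. By \eqref{eq-kappa} we have $\psi_\fa([\hat e,\hat v])=ev-Kv$, so this equation reads
\[
\hat e(R)=e\cdot R-K\cdot R .
\]
Let $j\geq1$, and assume that $R_i\equiv0$ for $0<i<j$. The $W_{j-1}$-component of the equation is
\[
e\cdot R_j=\hat e(R_{j-1})+\lambda\,K_{j-1}\cdot\omega .
\]
The first term on the right is $\hat e(\lambda)\omega$ if $j=1$, and zero otherwise. By \eqref{eq-fK} the right side is killed by $f$, so $R_j\equiv0$ by Lemma \ref{lem-sl2}. By induction $R=\lambda\omega$, which means that $\rho$ spans $\ell_\psi$.
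\end{proof}

\begin{remark}
The existence of $\psi$ is not used anywhere in this article. Proposition \ref{prop-normal} serves only to show that our statements have the same meaning as those of \cite{MS}.
\end{remark}

\subsection{Variational ODEs}

Let $(x,y_0,y_1,\dots)$ be the jet coordinates for maps $\R\to\R^m$, with $y_i=(y_i^a)$, and let $D$ be the total derivative. For $(r,m)$ as in the table, consider a system
\begin{equation}\label{eq-ode}
y_r=F(x,y_0,\dots,y_{r-1})
\end{equation}
on an open set $\cC\subset J^{r-1}(\R,\R^m)$. Put
\[
E=\partial_x+\sum_{i=0}^{r-2}y^a_{i+1}\partial_{y^a_i}+F^a\partial_{y^a_{r-1}},\qquad V_a=\partial_{y^a_{r-1}},\qquad \theta_i=\exd y_i-E(y_i)\,\exd x .
\]
The bundles $\cE=\langle E\rangle$ and $\cV=\langle V_1,\dots,V_m\rangle$ generate the flag $T^{-s}\cC=\langle E,\partial_{y_{r-1}},\dots,\partial_{y_{r-s}}\rangle$, because $[E,\partial_{y_i}]\equiv-\partial_{y_{i-1}}$ mod $\cV$ for $i\geq1$. The symbol is $\fk_-$. Together with a choice of $[\bh]$ when $r=2$, this is a PACQ structure. We call a PACQ structure that is locally of this form an \emph{ODE geometry}.

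It is \emph{variational} if, locally, there are a Lagrangian $\Lag$ and an invertible matrix $B$, both functions of jets of some finite order, such that
\begin{equation}\label{eq-mult}
\EL(\Lag):=\sum_{i\geq0}(-D)^i\Lag_{y_i}=B\,(y_r-F).
\end{equation}
For $r=2$ we also require that, along solutions, $B$ represent $[\bh]$ in the frame $V_a$.

\begin{lemma}\label{lem-mult}
A closed 2-form $\rho$ on $\cC$ with $E\im\rho=0$ is compatible if and only if
\begin{equation}\label{eq-B}
V_b\im\rho=-B_{ab}\,\theta_0^a
\end{equation}
for an invertible matrix $B$, which represents $[\bh]$ if $r=2$.
\end{lemma}
\begin{proof}
We have $\ker\theta_0=T^{-r+1}\cC$ and $\theta_0^c(\ad_E^{r-1}V_a)=(-1)^{r-1}\delta^c_a$. So \eqref{eq-B} says that $\rho(\cV,T^{-r+1}\cC)=0$ and $\rho(V_b,\ad_E^{r-1}V_a)=(-1)^rB_{ab}$. A compatible form has these properties with $B$ representing $[\bh]$.

Conversely, consider the matrices $C_{ij}=\big(\rho(\ad_E^iV_b,\ad_E^jV_a)\big)_{ab}$. By \eqref{eq-B}, $C_{0j}=0$ for $j<r-1$ and $C_{0,r-1}=(-1)^rB$. Since $\Lie_E\rho=0$, we have $C_{i+1,j}=E(C_{ij})-C_{i,j+1}$. Induction on $i$ gives $C_{ij}=0$ for $i+j<r-1$, and $C_{ij}=(-1)^{r+i}B$ for $i+j=r-1$. As $\rho$ is skew, $B^{T}=(-1)^rB$, so $B$ represents $[\bh]$ for $r=3,4$ as well. Comparison with \eqref{eq-omega} shows that $\rho$ is compatible.
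\end{proof}

\begin{theorem}\label{thm-var}
An ODE geometry is PCQ if and only if it is variational. In that case the Lagrangian can be chosen of order $\lceil r/2\rceil$.
\end{theorem}
\begin{proof}
Let $\rho$ be closed and compatible, and put $n=\lceil r/2\rceil\leq r-1$. The fibers of $\cC\to J^{n-1}$ are tangent to $T^{-(r-n)}\cC$. They are isotropic for $\rho$, since $2(r-n)\leq r$. A local primitive of $\rho$ is thus closed along these fibers. After subtracting the differential of a fiberwise potential, we get a primitive $\beta$ that vanishes on them. Write
\[
\beta=\Lag\,\exd x+\sum_{i=0}^{n-1}P_{i,a}\,\theta^a_i ,
\]
and put $P_i=0$ for all other $i$. Since $E\im\exd\beta=0$, we have $\Lie_E\beta=\exd\Lag$. Also $\Lie_E\theta_i=\theta_{i+1}$ for $i\leq r-2$. Comparing the coefficients of $\theta_i$ gives
\begin{equation}\label{eq-momenta}
\Lag_{y_i}=E(P_i)+P_{i-1}.
\end{equation}
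In particular $\Lag$ has order at most $n$. By \eqref{eq-B},
\begin{equation}\label{eq-VP}
V_b(P_{i,a})=\exd\beta(V_b,\partial_{y_i^a})=-\delta_{i0}B_{ab}.
\end{equation}
On functions on $\cC$ we have $D=E+(y^b_r-F^b)V_b$. Hence \eqref{eq-momenta} becomes
\[
\Lag_{y_i}=DP_i+P_{i-1}+\delta_{i0}\,B\,(y_r-F).
\]
Apply $(-D)^i$ and sum over $i$. The terms containing the $P_i$ cancel, and \eqref{eq-mult} remains.

Conversely, let $\Lag$ be a Lagrangian of any order satisfying \eqref{eq-mult}. We work on the infinite jet space, with forms that involve finitely many coordinates. The Poincar\'e--Cartan form is
\[
\Theta=\Lag\,\exd x+\sum_{i\geq0}P_{i,a}(\exd y^a_i-y^a_{i+1}\exd x),\qquad P_i=\sum_{j\geq0}(-D)^j\Lag_{y_{i+j+1}} .
\]
Here $DP_i+P_{i-1}=\Lag_{y_i}$ for $i\geq1$, and $DP_0=\Lag_{y_0}-\EL(\Lag)$. With $u_j=D^j(y_r-F)$ we get
\begin{equation}\label{eq-first}
D\im\exd\Theta=\Lie_D\Theta-\exd\Lag=-B_{ac}\,u_0^c\,\theta_0^a .
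\end{equation}
Use $(x,y_0,\dots,y_{r-1},u_0,u_1,\dots)$ as coordinates, and identify $\cC$ with $\{u=0\}$. Then
\[
D=E+u_0^cV_c+\sum_{j\geq0}u^c_{j+1}\partial_{u^c_j},
\]
so $D$ is tangent to $\cC$ and equals $E$ there. The pull-back $\rho$ of $\exd\Theta$ to $\cC$ is closed, and $E\im\rho=0$ by \eqref{eq-first}. Differentiating \eqref{eq-first} gives $\Lie_D\exd\Theta=-B_{ac}\,\exd u_0^c\wedge\theta_0^a$ at points of $\cC$.

Fix $b$. Put $U_{-1}=V_b$ and $U_j=\partial_{u_j^b}$, so that $[D,U_j]=-U_{j-1}$ for $j\geq0$. The pull-backs $\gamma_j$ of $U_j\im\exd\Theta$ to $\cC$ then satisfy
\[
\Lie_E\gamma_j=-\gamma_{j-1}-\delta_{j0}B_{ab}\,\theta_0^a\qquad(j\geq0).
\]
For large $j$ we have $\gamma_j=0$. Descending induction gives $\gamma_0=0$, and then $V_b\im\rho=\gamma_{-1}=-B_{ab}\theta^a_0$. By Lemma \ref{lem-mult}, $\rho$ is compatible.
\end{proof}

\begin{remark}
Equations \eqref{eq-momenta} and \eqref{eq-VP} also give the shapes of the Lagrangians listed in \cite[Theorem 3.21]{MS}. For $r=2$ we have $P_0=\Lag_{y_1}$, so $\Lag_{y_1y_1}=-B$ is invertible. For $r=3,4$ we have $P_1=\Lag_{y_2}$ and $P_0=\Lag_{y_1}-E(P_1)$. If $r=4$, it follows that $\Lag_{y_2y_2}=B\neq0$. If $r=3$, then $P_1$ does not depend on $y_2$. So $\Lag$ is affine in $y_2$, and $\partial P_{1,1}/\partial y_1^2-\partial P_{1,2}/\partial y_1^1=B_{12}\neq0$.
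\end{remark}

\section{Symmetry reduction and its inverse}\label{sec-red}

Both directions of the correspondence come from one formula. Let $\beta$ be a 1-form on $\cC$, and consider $\alpha=\exd t+\beta$ on $\cC\times\R$. The lift of a vector field $X$ on $\cC$ to $\ker\alpha$ is $\tilde X=X-\beta(X)\partial_t$, and
\begin{equation}\label{eq-lift}
[\tilde X,\tilde Y]=\widetilde{[X,Y]}-\exd\beta(X,Y)\,\partial_t .
\end{equation}

\begin{theorem}\label{thm-main}
Let $\xi$ be a transverse infinitesimal symmetry of a parabolic quasi-contact cone structure on $\tC$, with local leaf space $\pi\colon\tC\to\cC$. Let $\alpha$ be the 1-form with kernel $T^{-r}\tC$ and $\alpha(\xi)=1$. Then $\cC$ carries a canonical PCQ structure such that $T^{-i}\cC=\pi_*T^{-i}\tC$, and $\exd\alpha=\pi^*\rho$ for a closed 2-form $\rho$ spanning the canonical conformally quasi-symplectic structure $\ell$.

Conversely, every PCQ structure arises locally in this way. The realization is unique up to local isomorphism and a constant rescaling of $\xi$.
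\end{theorem}
\begin{proof}
In a flow box we have $\tC=\cC\times I$ for an interval $I$, and $\xi=\partial_t$. The flow preserves $\alpha$, so $\alpha=\exd t+\beta$ for a 1-form $\beta$ on $\cC$. Put $\rho=\exd\beta$. For $i\leq r$ the bundle $T^{-i}\tC$ is invariant under the flow and lies in $\ker\alpha$. It is therefore the lift of a sub-bundle $T^{-i}\cC\subset T\cC$, and $T^{-r}\cC=T\cC$.

Let $X\in\Gamma(T^{-i}\cC)$ and $Y\in\Gamma(T^{-j}\cC)$. If $i+j\leq r$, then \eqref{eq-lift} gives $\rho(X,Y)=0$ and $[\tilde X,\tilde Y]=\widetilde{[X,Y]}$. So the $T^{-i}\cC$ form the weak derived flag of $T^{-1}\cC$. Moreover $\pi_*$ induces a surjective homomorphism $\gr(T_x\tC)\to\gr(T_{\pi(x)}\cC)$, whose kernel is the component of degree $-r-1$. The graded frames at $x$ thus project onto a $Q_0$-orbit of graded frames of type $\fk_-$. This orbit depends only on $\pi(x)$, because the flow preserves the cone structure. We obtain a PACQ structure on $\cC$, and its definition involves no choices.

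If $i+j=r+1$, then \eqref{eq-lift} gives $[\tilde X,\tilde Y]\equiv-\rho(X,Y)\xi$ mod $T^{-r}\tC$. Take a graded frame, which sends $z$ to the class of $c\,\xi$ for some $c\neq0$. The relations $[e,\fa_r]=0$ and $[v,w]=\omega(v,w)z$ now give $\cE\im\rho=0$ and $\rho_0=-c\,\omega$. So $\rho$ is closed and compatible. Hence the structure is PCQ and $\rho$ spans $\ell$. By Proposition \ref{prop-normal}, this holds in the sense of \cite{MS} as well.

Conversely, given a PCQ structure, choose a local closed compatible form $\rho=\exd\beta$. On $\tC=\cC\times\R$ put $\alpha=\exd t+\beta$. For $i\leq r$ let $T^{-i}\tC\subset\ker\alpha$ be the lift of $T^{-i}\cC$, and let $T^{-r-1}\tC=T\tC$. Since $\rho$ has order $\geq0$, formula \eqref{eq-lift} shows that this filtration is compatible with the Lie bracket. Take a local field of adapted frames and write $\rho_0=\lambda\omega$ in it. Lift the frames, and extend them by sending $z$ to the class of $-\lambda\partial_t$. By \eqref{eq-lift} and $\cE\im\rho=0$, the result is a field of isomorphisms of graded Lie algebras $\q_-\to\gr(T\tC)$. As $\q_{-1}$ generates $\q_-$, the filtration is the weak derived flag of $T^{-1}\tC$. So $T^{-1}\tC$ is a parabolic quasi-contact cone structure, and $\partial_t$ is a transverse symmetry. The frames just constructed project to adapted frames, so the reduction is the given PCQ structure.

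By the first paragraph, any realization is locally of this form, for some $\beta'$ with $\exd\beta'$ compatible. Proposition \ref{prop-unique} gives $\beta'=c\beta+\exd g$ for a constant $c\neq0$ and a function $g$. The map $(x,t)\mapsto(x,ct-g(x))$ covers the identity of $\cC$ and pulls $\exd t+\beta'$ back to $c\,\alpha$. It is therefore an isomorphism of cone structures, and it takes $\partial_t$ to $c\,\partial_t$.
\end{proof}

As in \cite[\S5.3]{MS}, a \emph{variational orthopath geometry} is a PCQ structure with $r=2$ and integrable $\cV$. For ODE geometries this agrees with the Lagrangian notion, by Theorem \ref{thm-var}.

\begin{corollary}\label{cor-main}
An ODE geometry obtained from a parabolic quasi-contact cone structure by symmetry reduction is variational. Conversely, every variational scalar fourth order ODE, variational pair of third order ODEs and variational orthopath geometry is locally the reduction of the cone structure of a $(2,3,5)$ distribution, a $(3,6)$ distribution and a causal structure, respectively.
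\end{corollary}
\begin{proof}
A reduction is PCQ by Theorem \ref{thm-main}, so the first claim follows from Theorem \ref{thm-var}. Conversely, the geometries listed are PCQ, by Theorem \ref{thm-var} or by definition. So they are reductions of cone structures by Theorem \ref{thm-main}. In each case $\cV$ is integrable, and $\rho(\cV,\cV)=0$ because $r\geq2$. By \eqref{eq-lift} the lift $\tV$ is integrable, and Proposition \ref{prop-realize} applies.
\end{proof}

\begin{remark}
Requiring $\cV$ to be integrable in the orthopath case loses nothing. For $X,Y\in\Gamma(\cV)$ write $[X,Y]\equiv\mu(X,Y)E$ mod $\cV$, where $E$ spans $\cE$. The Jacobi identity gives $\sum_{\mathrm{cyc}}\mu(X,Y)[E,Z]\equiv0$ mod $T^{-1}\cC$, so $\mu=0$ whenever $m\geq3$. For $m=2$ the requirement is necessary for the conclusion. Indeed, the vertical bundle of a causal structure is an integrable hyperplane field in $T^{-1}\tC$. It equals $\tV$, since $\fa_1$ is the only abelian hyperplane of $\q_{-1}$. Its projection $\cV$ is then integrable.
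\end{remark}

\end{document}
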